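\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vf}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sect}[1]{\bigskip\begin{flushleft}\textbf{#1}\end{flushleft}}
\begin{document}

\begin{center}
\textbf{An Elementary Solution of Karatsuba's Problem\\ on the Ratio $\boldsymbol{\tau(n)/\tau(n+a)}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We give a short proof of Korolev's asymptotic formula for $\sum_{n\le x}\tau(n)/\tau(n+a)$. It needs no Dirichlet characters, no complex integration and no form of the prime number theorem, and its constants are effective.

\sect{1. Introduction}

Let $\tau(n)$ be the divisor function. A.A. Karatsuba asked in 2004 for an asymptotic formula, in the case $a=1$, for
\[
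S_a(x)=\sum_{n\le x}\frac{\tau(n)}{\tau(n+a)}.
\]
The averages of $\tau$ and $1/\tau$ up to $x$ have orders $\ln x$ and $(\ln x)^{-1/2}$, which suggests the order $x\sqrt{\ln x}$. M.A. Korolev \cite{Ko} answered the question by the following theorem, of which we give a new proof.

\textbf{Theorem.} \emph{For every fixed integer $a\ge1$ we have, as $x\to+\infty$,}
\[
S_a(x)=K\kappa(a)\,x\sqrt{\ln x}+O(x\ln\ln x).
\]
\emph{Here}
\begin{align*}
&K=\frac1{\sqrt\pi}\prod_p\Bigl(\frac1{\sqrt{p(p-1)}}+\sqrt{1-\frac1p}\,(p-1)\ln\frac p{p-1}\Bigr),\\
&\kappa(a)=\beta(a)\prod_{p|a}\frac{1+\sum_{k\ge1}e_a(p^k)p^{-k}/(k+1)}{1+\beta(p)\sum_{k\ge1}p^{-k}/(k+1)},\\
&e_a(n)=\frac1{\beta(a)}\sum_{d|(a,n)}\beta\Bigl(\frac{an}{d^2}\Bigr),\qquad
\beta(a)=\prod_{p|a}\frac{(p-1)^2}{p^2-p+1}.
\end{align*}

The difficulty lies in the distribution of $1/\tau$ in progressions to moduli nearly as large as $\sqrt x$. Korolev integrates $\sqrt{L(s,\chi)}$ around the zeros of $L(s,\chi)$. He uses zero-free regions, a zero-density theorem, the large sieve and Siegel's theorem, the last of which makes his result ineffective.

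The problem also falls under more general results. Wolke \cite{Wo} had proved a Bombieri--Vinogradov theorem for multiplicative functions, and an asymptotic formula that covers $a=1$; see also \cite{Mo,TT,GS}. Drappeau and Topacogullari \cite{DT} and Fouvry and Tenenbaum \cite{FT} obtain full asymptotic expansions for such sums by means of Kloosterman sums. The shortest earlier route known to us combines a bilinear decomposition, the large sieve for characters of large conductor, a Siegel--Walfisz theorem for those of small conductor, and the Selberg--Delange method for the main term.

Our proof starts from the identity $2F'=\zeta'\cdot F/\zeta$ for $F=\sqrt\zeta$. For $f=1/\tau$ and $g=f*\mu$ it takes the approximate form
\begin{equation}\label{idea}
2f(n)\ln n\approx\sum_{km=n}g(m)\ln k .
\end{equation}
Here $k$ runs over consecutive integers rather than primes, so its distribution in progressions is trivial. Thus one application of Cauchy's inequality handles all $k>(\ln x)^{12}$ and all moduli at once. The terms with small $k$ lead back to the same problem for $|g|$, where a crude bound suffices. Relation \eqref{idea} also gives the mean value needed for the main term. The deepest tool used is Poisson's summation formula.

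Several of the devices are borrowed. Lemma 2, the reduction in Section 4 and the calculation in Section 5 are shortened forms of steps in \cite{Ko}. The factor $\ln n$ was used to create bilinear forms by Montgomery and Vaughan \cite{MV}, and more elaborate identities for fractional powers of $\zeta$ appear in \cite{DT}. Lemma 4 uses the integral equation of Wirsing \cite{Wi} and Levin and Fainleib \cite{LF}. Lemma 5 is an easy case of the bilinear Bombieri--Vinogradov estimate (cf.\ \cite[Theorem 0]{BFI}). We prove it by Linnik's dispersion method \cite{Li}, with a weight familiar from proofs of the large sieve. What we have not found elsewhere is the use of \eqref{idea}, for both $f$ and $|g|$, to remove the distribution of primes from the problem.

We use the following notation:

$p$ is a prime, and $\vf$, $\mu$, $\Lambda$ are the functions of Euler, M\"obius and von Mangoldt;

$*$ is Dirichlet convolution, and $\mathbf 1[\cdot]$ is the indicator of a condition;

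$(q,r)$ and $[q,r]$ are the greatest common divisor and the least common multiple;

$\langle w\rangle$ is the average of a periodic function $w$ on $\mathbb Z$ over a period;

$F_x(n)=F(n)\mathbf 1[n\le x]$ is the truncation of an arithmetic function $F$;

$\displaystyle\|F\|_q=\max_{(b,q)=1}\sum_{n\equiv b\md q}|F(n)|$ for $F$ of finite support;

$x$ is sufficiently large, and $L=\ln x$.

Implied constants may depend on $a$ and on the function $f$ under consideration.

\sect{2. Auxiliary assertions}

\textbf{Lemma 1.} \emph{Let $W(t)=(\sin\pi t)^2/(\pi t)^2$, $W(0)=1$. If a function $w$ on $\mathbb Z$ has period $D\le N$, then}
\[
\sum_{m\in\mathbb Z}W(m/N)w(m)=N\langle w\rangle .
\]

\emph{Proof.} The Fourier transform of $W$ is $\widehat W(\xi)=\max(0,1-|\xi|)$. By Poisson's formula, for every class $c$ modulo $D$,
\[
\sum_{m\equiv c\md D}W(m/N)=\frac ND\sum_{j\in\mathbb Z}\widehat W(jN/D)e^{2\pi ijc/D}=\frac ND .
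\]
Multiply by $w(c)$ and sum over $c$. \hfill$\square$

\textbf{Lemma 2.} \emph{Put $C=\prod_p\bigl(1+\frac1{p(p-1)}\bigr)$. Uniformly for $y\ge1$ and integers $m\ge1$,}
\[
\sum_{q\le y,\ (q,m)=1}\frac1{\vf(q)}=C\beta(m)\ln y+O(\tau(m)).
\]

\emph{Proof.} We have $\mathbf 1[(q,m)=1]\,q/\vf(q)=\sum_{d|q}h(d)$, where $h$ is multiplicative and supported on squarefree numbers, with $h(p)=-1$ for $p\mid m$ and $h(p)=1/(p-1)$ otherwise. So the sum equals
\[
\sum_{d\ge1}\frac{h(d)}d\sum_{j\le y/d}\frac1j=\sum_{d\ge1}\frac{h(d)}d\bigl(\ln y+O(\sqrt d)\bigr);
\]
the estimate for the inner sum holds also when $d>y$. The Euler products give $\sum h(d)/d=C\beta(m)$ and $\sum|h(d)|/\sqrt d\ll\prod_{p|m}2\le\tau(m)$. \hfill$\square$

\sect{3. Basic assertions}

Call a bounded non-negative multiplicative function $f$ \emph{admissible} if
\[
f(p)=\tfrac12+O(1/p)
\]
and $\sup_k f(p^k)\le1$ for all but finitely many $p$. Throughout this section $f$ is admissible and $g=f*\mu$. Since $g(p^k)=f(p^k)-f(p^{k-1})$, \emph{the function $|g|$ is admissible too}. In particular, $g$ is bounded.

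The first lemma makes \eqref{idea} precise.

\textbf{Lemma 3.} \emph{For all $q\ge1$,}
\[
\|2Lf_x-(g*\ln)_x\|_q\ll x/q+\sqrt x\,L .
\]

\emph{Proof.} Since $\ln=1*\Lambda$, we have $g*\ln=f*\Lambda$ and
\[
2Lf(n)-(g*\ln)(n)=2f(n)\ln\frac xn+\sum_{d|n}\Lambda(d)\bigl(2f(n)-f(n/d)\bigr).
\]
If $p\,\|\,n$, the term $d=p$ equals $(2f(p)-1)f(n/p)\ln p\ll(\ln p)/p$. If $p^k\,\|\,n$ with $k\ge2$, the powers of $p$ contribute $O((k-1)\ln p)$. Hence for $n\le x$ the right side is
\[
\ll\ln\frac xn+\sum_{d|n}\lambda(d),
\]
where $\lambda(p)=(\ln p)/p$, $\lambda(p^k)=\ln p$ for $k\ge2$, and $\lambda=0$ elsewhere. A reduced class modulo $q$ contains at most $t/(dq)+1$ multiples of $d$ in $[1,t]$. So the norm is
\[
\ll\int_1^x\Bigl(\frac tq+1\Bigr)\frac{dt}t+\sum_{d\le x}\lambda(d)\Bigl(\frac x{dq}+1\Bigr).
\]
Finally, $\sum\lambda(d)/d$ converges, and $\sum_{d\le x}\lambda(d)\ll L^2+\sum_{p\le\sqrt x}L\ll\sqrt x\,L$. \hfill$\square$

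\textbf{Lemma 4.} \emph{We have}
\[
\sum_{n\le x}f(n)=\frac{P(f)\,x}{\sqrt{\pi L}}+O\Bigl(\frac xL\Bigr),\qquad
P(f)=\prod_p\sqrt{1-\frac1p}\;\sum_{k\ge0}\frac{f(p^k)}{p^k}.
\]

\emph{Proof.} Put
\[
T(x)=\sum_{n\le x}f(n)=\sum_{m\le x}g(m)\lfloor x/m\rfloor,\qquad I(x)=\int_1^x\frac{T(t)}{t^2}\,dt .
\]
For $y\ge1$ we have $y\int_1^y\lfloor u\rfloor u^{-2}du=\sum_{k\le y}(y/k-1)=y\ln y+(\gamma-1)y+O(1)$, where $\gamma$ is Euler's constant. Also $\sum_{k\le y}\ln k=y\ln y-y+O(\ln2y)$. Therefore
\[
\sum_{k\le y}\ln k=y\int_1^y\frac{\lfloor u\rfloor}{u^2}\,du-\gamma\lfloor y\rfloor+O(\ln2y).
\]
Take $y=x/m$, multiply by $g(m)$ and sum over $m\le x$. This gives
\[
\sum_{n\le x}(g*\ln)(n)=xI(x)-\gamma T(x)+O(x).
\]
Since $T(x)\ll x$, Lemma 3 with $q=1$ yields
\begin{equation}\label{ode}
2T(x)\ln x=xI(x)+O(x).
\end{equation}
Thus, for non-integral $x$,
\[
\frac d{dx}\,\frac{I(x)}{\sqrt{\ln x}}=\frac{2T(x)\ln x-xI(x)}{2x^2(\ln x)^{3/2}}\ll\frac1{x(\ln x)^{3/2}} .
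\]
Integrating from $x$ to $\infty$, we get $I(x)=2c\sqrt L+O(1)$ for some constant $c$. By \eqref{ode}, $T(x)=cx/\sqrt L+O(x/L)$.

To find $c$, let $s\to1^+$ through real values. Then
\[
\frac1{\sqrt{\zeta(s)}}\sum_{n\ge1}\frac{f(n)}{n^s}=\frac s{\sqrt{\zeta(s)}}\int_0^\infty T(e^u)e^{-su}du\longrightarrow c\sqrt\pi,
\]
because $\zeta(s)\sim1/(s-1)$ and $\int_0^\infty u^{-1/2}e^{-(s-1)u}du=\sqrt{\pi/(s-1)}$. The Euler factors of the left side are $1+O(p^{-2})$ uniformly for $s\ge1$, so the same limit equals $P(f)$. \hfill$\square$

Given a reduced class $b_q$ for each modulus $q$, write
\[
u_q(n)=\mathbf 1[n\equiv b_q\md q]-\frac{\mathbf 1[(n,q)=1]}{\vf(q)} .
\]

\textbf{Lemma 5.} \emph{Let $M,Q\ge1$, let $J$ be a set of $H$ consecutive positive integers, and let $-1\le\alpha_m\le1$. Then, uniformly in the classes $b_q$,}
\[
\Sigma=\sum_{q\le Q}\Bigl|\sum_{m\le M}\alpha_m\sum_{k\in J}u_q(km)\Bigr|\ll\sqrt{MH(M+Q^2)}\,(\ln2Q)^{5/2}.
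\]

\emph{Proof.} The function $w_q(m)=\sum_{k\in J}u_q(km)$ has period $q$. Put $N=2M+Q^2$, so that $W(m/N)\gg1$ for $1\le m\le M$. For suitable signs $\vep_q$, Cauchy's inequality and Lemma 1 give
\begin{equation}\label{cs}
\Sigma^2\ll M\sum_{m\in\mathbb Z}W\Bigl(\frac mN\Bigr)\Bigl(\sum_{q\le Q}\vep_qw_q(m)\Bigr)^2\le MN\sum_{q,r\le Q}|\langle w_qw_r\rangle| .
\end{equation}

Fix $q,r$ and put $d=(q,r)$, $D=[q,r]$. The product $u_q(km)u_r(lm)$ vanishes unless $(k,q)=(l,r)=1$, and in that case
\begin{equation}\label{crt}
\sum_{m=1}^Du_q(km)u_r(lm)=\mathbf 1[b_ql\equiv b_rk\md d]-\frac1{\vf(d)} .
\end{equation}
Indeed, expand the product into four terms. The congruences $km\equiv b_q\md q$ and $lm\equiv b_r\md r$ have one common solution modulo $D$ if $b_ql\equiv b_rk\md d$, and none otherwise. Each of the other three terms sums to $\vf(D)/(\vf(q)\vf(r))=1/\vf(d)$, and their signs are $-,-,+$.

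For $(c,d)=1$, the number of $l\in J$ with $(l,r)=1$ and $l\equiv c\md d$ is, by M\"obius inversion,
\[
\sum_{e|r,\ (e,d)=1}\mu(e)\frac H{ed}+O(\tau(r)).
\]
The main term does not depend on $c$, so this number is within $O(\tau(r))$ of its average over the reduced classes $c$. Hence, for each $k$, the sum of \eqref{crt} over $l\in J$ with $(l,r)=1$ is $O(\tau(r))$. It follows that $\langle w_qw_r\rangle\ll H\tau(r)/D$. Writing $q=dq'$ and $r=dr'$, we obtain
\[
\sum_{q,r\le Q}|\langle w_qw_r\rangle|\ll H\sum_{d,q',r'\le Q}\frac{\tau(d)\tau(r')}{dq'r'}\ll H(\ln2Q)^5 .
\]
Substitution in \eqref{cs} proves the lemma. \hfill$\square$

We can now estimate
\[
R_f(x,Q)=\sum_{q\le Q}\max_{(b,q)=1}\Bigl|\sum_{\substack{n\le x\\ n\equiv b\md q}}f(n)-\frac1{\vf(q)}\sum_{\substack{n\le x\\ (n,q)=1}}f(n)\Bigr| .
\]

\textbf{Lemma 6.} \emph{If $Q\le\sqrt x\,L^{-12}$, then $R_f(x,Q)\ll x$.}

\emph{Proof.} Until the last step we assume only that $1\le Q\le\sqrt x\,L^{-6}$. Choose $b_q$ to attain the maxima, and for $F$ of finite support put
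\[
\Delta(F)=\sum_{q\le Q}\Bigl|\sum_nF(n)u_q(n)\Bigr| .
\]
Then $R_f(x,Q)=\Delta(f_x)$, and trivially
\begin{equation}\label{triv}
\Delta(F)\le2\sum_{q\le Q}\|F\|_q .
\end{equation}

$1^\circ$. Decomposition. Put $Z=L^{12}$ and $\eta=L^{-2}$. Let $U$ run over the $O(L^3)$ numbers $Z(1+\eta)^j<x$ with $j=0,1,\ldots$, and let $J_U$ be the set of integers in $(U,(1+\eta)U]$. In the sum
\[
(g*\ln)_x(n)=\sum_{km=n}g_{x/k}(m)\ln k
\]
we keep the terms with $k\le Z$, and for $k\in J_U$ we replace $g_{x/k}(m)\ln k$ by $g_{x/U}(m)\ln U$. The result is $A(n)+B(n)$, where
\[
A(n)=\sum_{\substack{km=n\\ k\le Z}}g_{x/k}(m)\ln k,\qquad
B(n)=\sum_U\ln U\sum_{\substack{km=n\\ k\in J_U}}g_{x/U}(m).
\]
The change is $O(\eta\tau(n))$ for $n\le x$, it is $O(L\tau(n))$ for $x<n\le(1+\eta)x$, and it is zero for larger $n$.

If $n$ runs over a reduced class modulo $q$ in a subinterval of $(0,2x]$ of length $Y$, then
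\[
\sum_n\tau(n)\le2\sum_{k\le\sqrt{2x}}\Bigl(\frac Y{kq}+1\Bigr)\ll\frac{YL}q+\sqrt x .
\]
Using this with $Y=x$ and $Y=\eta x$, together with Lemma 3, we get
\[
\|2Lf_x-A-B\|_q\ll x/q+\sqrt x\,L .
\]
By \eqref{triv}, $\Delta(2Lf_x-A-B)\ll xL$.

$2^\circ$. Estimation of $\Delta(B)$. For each $U$ apply Lemma 5 with $J=J_U$ and $M=x/U$. Here $MH\le x$ and $M+Q^2\le2xL^{-12}$. Hence
\[
\Delta(B)\ll L^3\cdot L\cdot xL^{-6}\cdot L^{5/2}\ll xL .
\]

$3^\circ$. A crude bound. Put $G(y)=\sum_{q\le Q}\|g_y\|_q$. For $(b,q)=1$ and fixed $k$, the congruence $km\equiv b\md q$ confines $m$ to at most one class, which is reduced. So \eqref{triv} gives $\Delta(A)\le2\sum_{k\le Z}G(x/k)\ln k$. With $1^\circ$ and $2^\circ$ this yields
\begin{equation}\label{rec}
R_f(x,Q)\ll x+\frac1L\sum_{k\le Z}G(x/k)\ln k .
\end{equation}
Since $g$ is bounded, $G(y)\ll\sum_{q\le Q}(y/q+1)\ll yL$ for $x/Z\le y\le x$. Therefore, for every admissible $f$,
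\begin{equation}\label{crude}
R_f(x,Q)\ll x(\ln\ln x)^2\qquad\bigl(Q\le\sqrt x\,(\ln x)^{-6}\bigr).
\end{equation}

$4^\circ$. The final bound. Now let $Q\le\sqrt x\,L^{-12}$ and $x/Z\le y\le x$. Then $Q\le\sqrt y\,(\ln y)^{-6}$. Applying \eqref{crude} and Lemma 4 to the admissible function $|g|$, and using Lemma 2, we find
\[
G(y)\le R_{|g|}(y,Q)+\sum_{q\le Q}\frac1{\vf(q)}\sum_{m\le y}|g(m)|\ll y\sqrt L .
\]
Now \eqref{rec} gives $R_f(x,Q)\ll x+x(\ln Z)^2/\sqrt L\ll x$. \hfill$\square$

\sect{4. Main theorem}

Put $Q=\sqrt x\,L^{-12}$. We have $S_a(x)=\sum_{qv\le x}1/\tau(qv+a)$, and there are at most $x$ pairs with $q,v\le\sqrt x$. By symmetry,
\[
S_a(x)=2\sum_{q\le\sqrt x}\ \sum_{\substack{n\le x\\ n\equiv a\md q}}\frac1{\tau(n)}+O(x);
\]
here we have also replaced the range $a<n\le x+a$ by $1\le n\le x$, at a cost of $O(a\sqrt x)$. The moduli $Q<q\le\sqrt x$ contribute $\ll\sum_{Q<q\le\sqrt x}x/q\ll x\ln L$.

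For $q\le Q$ write $d=(q,a)$, $q=dr$, $n=dm$. The conditions become $(r,a/d)=1$ and $m\equiv a/d\md r$. The function $m\mapsto\tau(d)/\tau(dm)$ is multiplicative, and its value at $p^k$ is $(j+1)/(j+k+1)$, where $p^j\,\|\,d$, $j\ge0$. So it is admissible. Apply Lemma 6 to it, with $x/d$ and $Q/d$ in place of $x$ and $Q$. We obtain
\[
S_a(x)=2\sum_{d|a}\ \sum_{m\le x/d}\frac1{\tau(dm)}\sum_{\substack{r\le Q/d\\ (r,\,am/d)=1}}\frac1{\vf(r)}+O(x\ln L).
\]
By Lemma 2 and the inequality $\tau(am/d)\le\tau(a)\tau(dm)$, the innermost sum is $C\beta(am/d)\ln Q+O(\tau(dm))$. These errors contribute $O(x)$ in total. Returning to $n=dm$, we get
\begin{equation}\label{main}
S_a(x)=2C\beta(a)\ln Q\sum_{n\le x}\frac{e_a(n)}{\tau(n)}+O(x\ln L).
\end{equation}

If $a=\prod p^{\alpha_p}$ and $n=\prod p^{\nu_p}$, then the multiplicativity of $\beta$ gives
\[
e_a(n)=\prod_p\frac1{\beta(p^{\alpha_p})}\sum_{j=0}^{\min(\alpha_p,\nu_p)}\beta\bigl(p^{\alpha_p+\nu_p-2j}\bigr).
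\]
The factors with $\nu_p=0$ equal $1$, so $e_a$ is multiplicative. Moreover, $0<e_a(n)\le\tau(a)/\beta(a)$. For $p\nmid a$ and $k\ge1$ we have $e_a(p^k)=\beta(p)=1-p/(p^2-p+1)$. Hence $e_a/\tau$ is admissible. Since $2\ln Q=L-24\ln L$, Lemma 4 turns \eqref{main} into
\[
S_a(x)=K(a)\,x\sqrt{\ln x}+O(x\ln\ln x),\qquad K(a)=\frac{C\beta(a)P(e_a/\tau)}{\sqrt\pi}.
\]
It remains only to identify $K(a)$, which we do in the next section.

\textbf{Remark.} Every implied constant above can be computed in terms of $a$, so the theorem holds in effective form.

\sect{5. Calculation of the constant $\boldsymbol{K(a)}$}

We have $e_1=\beta$, and the products $P(e_a/\tau)$ and $P(\beta/\tau)$ differ only at the primes dividing $a$. Therefore
\[
\frac{K(a)}{K(1)}=\beta(a)\prod_{p|a}\frac{1+\sum_{k\ge1}e_a(p^k)p^{-k}/(k+1)}{1+\beta(p)\sum_{k\ge1}p^{-k}/(k+1)}=\kappa(a).
\]
Since $\sum_{k\ge0}p^{-k}/(k+1)=p\ln\frac p{p-1}$, the factor at $p$ in $\sqrt\pi\,K(1)=CP(\beta/\tau)$ is
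\begin{align*}
&\frac{p^2-p+1}{p(p-1)}\sqrt{1-\frac1p}\,\Bigl(1-\beta(p)+\beta(p)\,p\ln\frac p{p-1}\Bigr)\\
&\qquad=\frac1{\sqrt{p(p-1)}}+\sqrt{1-\frac1p}\,(p-1)\ln\frac p{p-1}.
\end{align*}
Thus $K(1)=K$ and $K(a)=K\kappa(a)$, which finishes the proof of the theorem. \hfill$\square$

\end{document}
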